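\documentclass{amsart}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title[Hecke-type relations for the Rogers--Ramanujan functions]
{On Hecke-type relations for the Rogers--Ramanujan functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most of Ramanujan's forty identities concern one bilinear combination of the
Rogers--Ramanujan functions. Berkovich and Yesilyurt showed, by means of the
5-dissection of Euler's product, that the square of this combination arises
when the Hecke operator $T_5$ acts on an eta product. We prove their theorem
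without the dissection. Once the Rogers--Ramanujan functions are written as
theta series, one change of summation variables and one linear congruence give
both cases of the theorem together. The same change of variables also yields
their relations for binary quadratic forms.
\end{abstract}
\maketitle

\section{Introduction}

Let $\operatorname{Im}\tau>0$, and write $q^x:=\exp(2\pi i x\tau)$ for real $x$.
Put $(a;q)_n:=\prod_{0\le k<n}(1-aq^k)$ for $0\le n\le\infty$, and
$E(q):=(q;q)_\infty$. The Rogers--Ramanujan functions
\begin{equation*}
G(q):=\sum_{n=0}^{\infty}\frac{q^{n^2}}{(q;q)_n}
\qquad\text{and}\qquad
H(q):=\sum_{n=0}^{\infty}\frac{q^{n^2+n}}{(q;q)_n}
\end{equation*}
have the product expansions \cite{rogers1894}
\begin{equation}\label{rr}
G(q)=\frac{1}{(q;q^5)_\infty(q^4;q^5)_\infty}
\qquad\text{and}\qquad
H(q)=\frac{1}{(q^2;q^5)_\infty(q^3;q^5)_\infty}.
\end{equation}

Ramanujan left a list of forty identities for $G$ and $H$. The earliest proofs
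are due to L.~J.~Rogers \cite{rogers} and G.~N.~Watson \cite{watson}, and the
later history is told in \cite{memoir}. Most entries of the list concern
\begin{equation}\label{Udef}
U(r,s):=\begin{cases}
G(q^r)G(q^s)+q^{(s+r)/5}H(q^r)H(q^s) & \text{if } s+r\equiv0\pmod5,\\
H(q^r)G(q^s)-q^{(s-r)/5}G(q^r)H(q^s) & \text{if } s-r\equiv0\pmod5.
\end{cases}
\end{equation}
Here $r$ and $s$ are positive integers not divisible by $5$, so that the two
cases do not overlap. This convention is tacit in \cite{by}, and the remark in
Section~\ref{hecke} shows that it is necessary.

For a power series $F(\tau)=\sum_{n\ge0}c(n)q^n$, let
\begin{equation*}
U_5F:=\sum_{n\ge0}c(5n)q^n
\qquad\text{and}\qquad
T_5F:=U_5F+F(5\tau).
\end{equation*}
A.~Berkovich and H.~Yesilyurt \cite[Th.~1.1]{by} discovered the following link
between $U(r,s)$ and the function
$\eta(\tau):=\sum_{n\in\Z}(-1)^nq^{(6n-1)^2/24}$.

\begin{theorem}\label{main}
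Suppose that $r+s\equiv0\pmod{24}$. For $r+s\equiv0\pmod5$ we have
\begin{equation}\label{main1}
T_5(\eta(r\tau)\eta(s\tau))
=\eta(r\tau)\eta(s\tau)\left(q^{-(r+s)/60}U(r,s)\right)^2,
\end{equation}
while for $r-s\equiv0\pmod5$ we have
\begin{equation}\label{main2}
T_5(\eta(r\tau)\eta(s\tau))
=-\eta(r\tau)\eta(s\tau)\left(q^{(11r-s)/60}U(r,s)\right)^2.
\end{equation}
\end{theorem}

They also gave two companions \cite[Ths.~1.2, 1.3]{by} for
$\varphi(q):=\sum_{n\in\Z}q^{n^2}$, which we state together.

\begin{theorem}\label{comp}
Let $\Phi:=\varphi(q^r)\varphi(q^s)$. For $r+s\equiv0\pmod5$ we have
\begin{align*}
2\Phi+T_5\Phi&=4E(q^{2r})E(q^{2s})U(r,s)U(4r,4s),\\
2\Phi-T_5\Phi&=4q^rE(q^{2r})E(q^{2s})U(r,4s)U(4r,s),\\
\intertext{while for $r-s\equiv0\pmod5$ we have}
2\Phi+T_5\Phi&=4E(q^{2r})E(q^{2s})U(r,4s)U(s,4r),\\
2\Phi-T_5\Phi&=4q^rE(q^{2r})E(q^{2s})U(r,s)U(4r,4s).
\end{align*}
\end{theorem}

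The only earlier proof of Theorem~\ref{main} that we know is the one in
\cite{by}. It multiplies two copies of Ramanujan's 5-dissection
\begin{equation}\label{dis}
\frac{E(q)}{E(q^5)}=G^2(q^5)-q\frac{E(q^{25})}{E(q^5)}-q^2H^2(q^5),
\end{equation}
which is quoted from \cite[p.~81]{III} and carries the substance of the
theorem. Watson \cite{watson29} obtained \eqref{dis} from the quintuple product
identity, and M.~D.~Hirschhorn \cite{hir00,power} derived it from the triple
product identity. It also follows from Ramanujan's factorizations involving
fifth roots of unity (see \cite[\S2]{huber}), and from the valence formula
\cite{fg}.

Our proof does not pass through \eqref{dis}. With $F=\eta(r\tau)\eta(s\tau)$,
we write $F(\tau)F(5\tau)$, up to sign, as a product $X_1X_2$ of two binary
theta series. One change of summation variables gives
\begin{equation*}
U_5(X_1X_2)=X_1^2+X_1X_2+X_2^2,
\end{equation*}
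and the second term of $T_5$ completes the square. The change of variables is
multiplication by $1+2i$, and it is classical. It underlies the septuple
product identity (see Hirschhorn \cite{hir83,hir00} and R.~Chapman
\cite{chapman}), and it is an instance of the method of Rogers \cite{rogers}
and of the exact covering systems of Z.~Cao \cite{cao}. What we add is its
direct use on $X_1X_2$, where it turns the action of $U_5$ into a linear
congruence.

Section~\ref{prelim} sets up the theta series and the change of variables.
Both theorems are proved in Section~\ref{hecke}, and the last section compares
the argument with the earlier one. The only results that we quote are
\eqref{rr} and Jacobi's triple product identity.

\section{Definitions and Preliminary Results}\label{prelim}

All series below converge absolutely. The triple product identity
\cite[p.~35, Entry~19]{III} states that, for $|xy|<1$,
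\begin{equation}\label{jtp}
f(x,y):=\sum_{k\in\Z}x^{k(k+1)/2}y^{k(k-1)/2}
=(-x;xy)_\infty(-y;xy)_\infty(xy;xy)_\infty.
\end{equation}
In particular, $\eta(\tau)=q^{1/24}f(-q,-q^2)=q^{1/24}E(q)$. We abbreviate
\begin{equation*}
\eta_k:=\eta(k\tau),\qquad g_k:=q^{-k/60}G(q^k),\qquad h_k:=q^{11k/60}H(q^k),
\end{equation*}
so that the definition \eqref{Udef} reads
\begin{equation}\label{Ugh}
\begin{aligned}
g_rg_s+h_rh_s&=q^{-(r+s)/60}U(r,s) &&\text{if } r+s\equiv0\pmod5,\\
h_rg_s-g_rh_s&=q^{(11r-s)/60}U(r,s) &&\text{if } r-s\equiv0\pmod5.
\end{aligned}
\end{equation}

From now on, a congruence with no stated modulus is taken modulo $5$. Let
$\omega(n):=\sin(\pi n/2)$ be the odd character modulo $4$, and set
\begin{equation*}
\theta_j(\tau):=\sum_{n\equiv j}\omega(n)q^{n^2/40}.
\end{equation*}
Then $\theta_{-j}=-\theta_j$ and $\theta_0=0$. Writing $n=10k+1$ and
$n=10k-3$, respectively, we see that $\theta_1=q^{1/40}f(-q^2,-q^3)$ and
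$\theta_2=q^{9/40}f(-q,-q^4)$. Hence, by \eqref{jtp} and \eqref{rr},
\begin{equation}\label{theta}
\theta_1=\eta_1g_1,\qquad \theta_2=\eta_1h_1,\qquad
\theta_1\theta_2=\eta_1\eta_5.
\end{equation}

\begin{lemma}\label{sub}
The substitution $m=a-2b$, $n=2a+b$ maps the pairs $(a,b)\in\Z^2$ bijectively
onto the pairs $(m,n)\in\Z^2$ with $n\equiv2m$. It satisfies
\begin{equation*}
m^2+n^2=5(a^2+b^2)
\qquad\text{and}\qquad
\omega(m)\omega(n)=\omega(a)\omega(b).
\end{equation*}
\end{lemma}

\begin{proof}
The inverse is $b=(n-2m)/5$, $a=m+2b$, and the first equation follows on
expanding. If $a$ or $b$ is even, both sides of the second equation vanish.
Otherwise $m\equiv a+2$ and $n\equiv b+2\pmod4$, so both factors change sign.
\end{proof}

\section{Hecke-Type Relations}\label{hecke}

Let $(t,\varepsilon):=(1,1)$ if $r+s\equiv0$, and let
$(t,\varepsilon):=(2,-1)$ if $r-s\equiv0$. In both cases $r+st^2\equiv0$.

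\subsection*{Proof of Theorem \ref{main}}
For $\bn=(n_1,n_2)\in\Z^2$, write $N(\bn):=rn_1^2+sn_2^2$ and
$\omega(\bn):=\omega(n_1)\omega(n_2)$. Put $F:=\eta_r\eta_s$, $\bv:=(1,t)$, and
\begin{equation*}
X_j:=\theta_j(r\tau)\theta_{tj}(s\tau)
=\sum_{\bn\equiv j\bv}\omega(\bn)q^{N(\bn)/40}.
\end{equation*}
Thus $X_j$ depends only on $\pm j$ modulo $5$, and $X_0=0$. By \eqref{theta},
\begin{equation}\label{prod}
X_1X_2=\varepsilon F(\tau)F(5\tau).
\end{equation}

The product $X_1X_2$ is a sum over $\bmm\equiv\bv$ and $\bn\equiv2\bv$. We
substitute $\bmm=\ba-2\bb$ and $\bn=2\ba+\bb$. Lemma~\ref{sub}, applied in each
coordinate, gives
\begin{equation}\label{rot}
X_1X_2=\sum_{\substack{\ba,\bb\in\Z^2\\ \ba\equiv\bv+2\bb}}
\omega(\ba)\omega(\bb)\,q^{(N(\ba)+N(\bb))/8}.
\end{equation}
In a nonzero term all coordinates are odd, so the exponent is an integer
because $8\mid r+s$. Since $r\equiv-st^2$, we also have
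\begin{equation*}
N(\ba)+N(\bb)\equiv N(\bv)+4(rb_1+stb_2)+5N(\bb)\equiv4st(b_2-tb_1).
\end{equation*}
So $U_5$ retains exactly the terms with $b_2\equiv tb_1$, that is, those with
$\bb\equiv j\bv$ and $\ba\equiv(2j+1)\bv$ for some $j$. Therefore
\begin{equation}\label{key}
U_5(X_1X_2)=\sum_{j=0}^{4}X_{2j+1}X_j=X_1X_2+X_2^2+X_1^2.
\end{equation}

As $24\mid r+s$, the function $F$ is a power series in $q$, and so
$U_5(F(\tau)F(5\tau))=F\cdot U_5F$. It now follows from \eqref{prod} and
\eqref{key} that
\begin{equation*}
\varepsilon F\cdot T_5F=U_5(X_1X_2)+X_1X_2=(X_1+X_2)^2.
\end{equation*}
By \eqref{theta}, the sum $X_1+X_2$ equals $F\cdot(g_rg_s+h_rh_s)$ if $t=1$,
and $-F\cdot(h_rg_s-g_rh_s)$ if $t=2$. Dividing by $\varepsilon F$ and using
\eqref{Ugh}, we obtain \eqref{main1} and \eqref{main2}.
\qed

\begin{remark}
No valid case is lost by excluding multiples of $5$. If $5$ divides $r$ and
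$s$, and $24\mid r+s$, then $T_5F=F(\tau/5)+F(5\tau)$. This is positive for
$0<q<1$, so \eqref{main2} fails. It contains the power
$q^{(r+s)/120+\min(r,s)/5}$ with coefficient $-1$ or $-2$. That power is absent
from the right side of \eqref{main1}, with $U(r,s)$ taken from the first line
of \eqref{Udef}, so \eqref{main1} fails as well.
\end{remark}

\subsection*{Proof of Theorem \ref{comp}}
Let $S_j(\tau):=\sum_{n\equiv j}q^{n^2/5}$, so that $S_{-j}=S_j$ and
$S_0=\varphi(q^5)$. As in \cite{by}, we use the four formulas
\begin{alignat}{2}
S_1&=\eta_2h_1g_4, & S_2&=\eta_2g_1h_4,\label{S12}\\
\varphi(q)&=\eta_2(g_1g_4+h_1h_4),\qquad &
S_0&=\eta_2(g_1g_4-h_1h_4).\label{S0}
\end{alignat}
The last two are among the forty identities, and are quoted in \cite{by} from
\cite{memoir}. We derive them from Lemma~\ref{sub}, along classical lines
(compare \cite{rogers,watson,memoir}).

By \eqref{jtp} and \eqref{rr},
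\begin{align*}
q^{-1/5}S_1=f(q^3,q^7)
&=E(q^{10})\frac{(q^6;q^{20})_\infty(q^{14};q^{20})_\infty}
{(q^3;q^{10})_\infty(q^7;q^{10})_\infty}=E(q^2)H(q)G(q^4),\\
q^{-4/5}S_2=f(q,q^9)
&=E(q^{10})\frac{(q^2;q^{20})_\infty(q^{18};q^{20})_\infty}
{(q;q^{10})_\infty(q^9;q^{10})_\infty}=E(q^2)G(q)H(q^4),
\end{align*}
which is \eqref{S12}. Next, \eqref{theta} gives
\begin{equation*}
2\eta_1\eta_4(g_1g_4+h_1h_4)=\sum_{j=0}^4\theta_j(\tau)\theta_j(4\tau)
=\sum_{m\equiv k}\omega(m)\omega(k)q^{(m^2+4k^2)/40}.
\end{equation*}
Apply Lemma~\ref{sub} with $n=2k$. The terms with $m$ and $k$ odd correspond to
$a$ odd and $b=4d$ with $d\in\Z$, and for these
$\omega(m)\omega(k)=\omega(a-8d)\omega(a+2d)=(-1)^d$. The sum is therefore
\begin{equation*}
\sum_{a\text{ odd}}q^{a^2/8}\sum_{d\in\Z}(-1)^dq^{2d^2}
=\frac{2\eta_2^2}{\eta_1}\cdot\frac{\eta_2^2}{\eta_4}
=\frac{2\eta_1\eta_4}{\eta_2}\,\varphi(q),
\end{equation*}
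where we used \eqref{jtp} for $f(1,q)$, $f(-q^2,-q^2)$, and $f(q,q)$. This
proves the first formula in \eqref{S0}. By Lemma~\ref{sub} again,
\begin{equation*}
\varphi(q)^2=\sum_{n\equiv2m}q^{(m^2+n^2)/5}
=\sum_{j=0}^4S_jS_{2j}=S_0^2+4S_1S_2.
\end{equation*}
Hence $S_0^2=\eta_2^2(g_1g_4-h_1h_4)^2$, and a comparison of constant terms
gives the second formula in \eqref{S0}.

Now $rn_1^2+sn_2^2\equiv0$ if and only if $n_2\equiv\pm tn_1$. Since
$\Phi(5\tau)=S_0(r\tau)S_0(s\tau)$, it follows that
\begin{equation*}
T_5\Phi=2S_0(r\tau)S_0(s\tau)+4S_1(r\tau)S_t(s\tau)+4S_2(r\tau)S_{2t}(s\tau).
\end{equation*}
Let $t=1$, and put $W:=h_rg_{4r}h_sg_{4s}+g_rh_{4r}g_sh_{4s}$. Then \eqref{S12}
and \eqref{S0} yield
\begin{align*}
\frac{2\Phi+T_5\Phi}{4\eta_{2r}\eta_{2s}}
&=g_rg_{4r}g_sg_{4s}+h_rh_{4r}h_sh_{4s}+W\\
&=(g_rg_s+h_rh_s)(g_{4r}g_{4s}+h_{4r}h_{4s}),\\
\frac{2\Phi-T_5\Phi}{4\eta_{2r}\eta_{2s}}
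&=g_rg_{4r}h_sh_{4s}+h_rh_{4r}g_sg_{4s}-W\\
&=(h_rg_{4s}-g_rh_{4s})(h_{4r}g_s-g_{4r}h_s).
\end{align*}
For $t=2$, the factors $S_1(s\tau)$ and $S_2(s\tau)$ trade places. By
\eqref{S12}, the same equations then hold with the subscripts $s$ and $4s$
interchanged on the right. In view of \eqref{Ugh}, these are the four
identities of Theorem~\ref{comp}.
\qed

\section{Conclusion}

Starting from \eqref{rr} and \eqref{jtp}, the earlier elementary route to
Theorem~\ref{main} has three stages. One proves an auxiliary result, such as
the quintuple or septuple product identity or the factorizations with fifth
roots of unity. One deduces \eqref{dis} from it. One then multiplies two copies
of \eqref{dis} and selects three of the nine terms, separately for
\eqref{main1} and \eqref{main2}. Here the two equations \eqref{rot} and
\eqref{key} replace all three stages, and they serve for both cases. The minus
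sign in \eqref{main2} is just the relation $\theta_4=-\theta_1$.

The two nontrivial components of \eqref{dis} now come out as consequences.
Take $r=1$ in Theorem~\ref{main}, cancel the leading power of $q$, and let
$s\to\infty$ through $s\equiv-1$ and $s\equiv71\pmod{120}$, respectively. The
coefficientwise limits are
\begin{equation*}
U_5(E(q))=E(q)G^2(q)
\qquad\text{and}\qquad
U_5(q^3E(q))=-qE(q)H^2(q).
\end{equation*}

\end{document}
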